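\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On weak generics and minimal flows of arbitrary $NIP$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\WG}{\mathrm{WG}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Min}{\mathrm{Min}}

\begin{document}
\maketitle

\begin{abstract}
We develop a theory of weakly generic types for all groups definable in $NIP$ theories, with no amenability assumption. Each weakly generic type determines a unique minimal flow, and this makes the set of minimal flows a compact Hausdorff space. The product of two weakly generic types is almost periodic. Weak genericity is absolute between models. Almost periodicity is not: it is preserved under restriction in all finite powers of $G$ if and only if $G$ is definably amenable. In particular, every $NIP$ group which is not definably amenable has a finite power in which weakly generic and almost periodic global types differ.
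\end{abstract}

\section{Introduction and preliminaries}

Newelski \cite{Newelski} proposed two substitutes for the generic types of a stable group. Both come from the action of a definable group $G(M)$ on the type space $S_G(M)$, and both always exist. The \emph{almost periodic} types are the points of the minimal subflows. The \emph{weakly generic} types form the closure of the set of almost periodic types. To use them as one uses generic types, one needs to know how far apart the two classes are, and what happens to them when $M$ changes.

Pillay and Yao \cite{PY} studied both questions for definably amenable groups in $o$-minimal theories. They showed that the classes differ for $S^1\times(\R,+)^2$, solving a problem of Newelski. They also showed that minimal flows restrict to minimal flows, which Simon \cite{Simon} proved for all definably amenable $NIP$ groups. For such groups Chernikov and Simon \cite{CS} built a general theory: weak genericity is characterized by forking, and each weakly generic global type determines an ergodic measure. That theory rests on $f$-generic types, and by Stonestrom \cite{Stonestrom} these exist only if $G$ is definably amenable. Without amenability, minimal flows have been described for particular groups and theories, using the structure of the group; see \cite{GPP} for $SL_2(\R)$ and \cite{YZ} for $o$-minimal and $p$-adic groups.

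Here we treat both questions for all $NIP$ groups. Throughout, $T$ is a complete $NIP$ theory and $G$ is a definable group acting definably on a nonempty definable set $X$. We name parameters so that these are $\emptyset$-definable. The main case is $X=G$ with left translation. The models $M,N$ are arbitrary. So the results cover both the global context of \cite{PY}, where $M$ is saturated, and the local context, where $M$ is replaced by its Shelah expansion $M^{ext}$.

The first theorem says that the two classes of types are always close.

\begin{Theorem}\label{A}
(i) If $q\in S_X(M)$ is weakly generic, then $cl(G(M)\cdot q)$ contains exactly one minimal subflow $Y(q)$.
\newline
(ii) The minimal subflows of $S_X(M)$ form a compact Hausdorff space in the topology generated by the sets $\{Y: Y\text{ meets }D\}$, for $D$ definable over $M$. The map $q\mapsto Y(q)$ is continuous.
\newline
(iii) In the semigroup $S_G(M^{ext})$, the almost periodic types are exactly the products of two weakly generic types.
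\newline
(iv) If $T$ and $M$ are countable, the almost periodic types form a dense $G_\delta$ subset of the weakly generic types in $S_X(M)$.
\end{Theorem}

The second gives a finitary test for weak genericity, in place of the characterization by forking, and deduces absoluteness. In particular, weak genericity of a set can be witnessed in any model over which it is defined. In the definably amenable case this was asked after Fact 1.14 of \cite{PY}.

\begin{Theorem}\label{B}
(i) For each formula $\phi(x,y)$ implying $x\in X$ there is $d$ with the following property. For any $M$ and $b\in M$, the set $D=\phi(x,b)$ is weakly generic over $M$ iff there is a finite $F\subseteq G(M)$ such that any $d+1$ translates of $FD$ by elements of $G(M)$ have a common point.
\newline
(ii) Let $M\prec N$ and let $r:S_X(N)\to S_X(M)$ be the restriction map. Then $r$ takes the weakly generic types over $N$ onto the weakly generic types over $M$.
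\newline
(iii) If $Z$ is a minimal subflow of $S_X(N)$, then $r(Z)$ contains exactly one minimal subflow $\rho(Z)$ of $S_X(M)$. The map $\rho$ is a continuous surjection between the spaces of minimal subflows.
\end{Theorem}

The restriction theorem of Pillay--Yao and Simon says that $r(Z)=\rho(Z)$ when $X=G$ is definably amenable. It fails for the most familiar group outside that class.

\begin{Theorem}\label{C}
Let $T=RCF$, let $G=SL_2$, and let $N$ be a proper elementary extension of $\R$. Some almost periodic type in $S_G(N)$ restricts to a type in $S_G(\R)$ which is not almost periodic.
\end{Theorem}

Our last result shows that, once finite powers are allowed, this failure is universal. Here $G^n$ acts on itself by left translation.

\begin{Theorem}\label{D}
The following are equivalent.
\newline
(i) $G$ is definably amenable.
\newline
(ii) For all $n$ and $M\prec N$, minimal subflows of $S_{G^n}(N)$ restrict to minimal subflows of $S_{G^n}(M)$.
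\newline
(iii) For all $n$ and $M\prec N$, almost periodic types in $S_{G^n}(N)$ restrict to almost periodic types in $S_{G^n}(M)$.
\newline
If these fail, there are $n$ and a finite tuple $e$ such that, for every model $M$ containing $e$, both $S_{G^n}(M)$ and $S_{G^n}(M^{ext})$ contain weakly generic types which are not almost periodic.
\end{Theorem}

The closest precedents for Theorem \ref{A} are as follows. For definably amenable $G$ and saturated $M$, the role of $Y(q)$ is played in \cite{CS} by the support of the measure $\mu_q$. For a single transformation, Qiu and Zhao \cite{QZ} proved that a null system with dense minimal points is mean equicontinuous, which gives the analogue of (i). Both works use invariant measures. We use instead a short shattering argument, Lemma \ref{decide}, related to the classical arguments with thickly syndetic sets (compare \cite{HLSY}). Theorem \ref{B} combines that lemma with the $(p,q)$-theorem, whose use in the study of generic sets goes back to \cite{CS}. Theorem \ref{D} rests on Theorem \ref{B}, on Stonestrom's theorem, and on an analogue of Radon partitions for a suitably generic tuple.

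The remainder of this section fixes notation and states the results we quote.

\subsection{Topological dynamics}

A \emph{flow} is an action of a discrete group $\Gamma$ by homeomorphisms on a nonempty compact Hausdorff space $\Omega$. All our flows are totally disconnected. We do not require a dense orbit. A \emph{subflow} is a nonempty closed invariant subset; every subflow contains a minimal one.

\begin{Definition}
$\Min(\Omega)$ is the set of minimal subflows of $\Omega$. Their union $\AP(\Omega)$ is the set of \emph{almost periodic} points, and its closure $\WG(\Omega)$ is the set of \emph{weakly generic} points. A clopen set is \emph{weakly generic} if it meets $\WG(\Omega)$, equivalently if it meets some minimal subflow.
\end{Definition}

For $\Omega=S_G(M)$ this agrees with the original definition of weak genericity, by \cite{Newelski}. The next facts are standard \cite{Auslander}.

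\begin{Fact}\label{basic}
(i) If an open set $U$ meets a minimal subflow $Y$, there is a finite $E\subseteq\Gamma$ such that $Ey$ meets $U$ for every $y\in Y$. That is, $Y\subseteq E^{-1}U$.
\newline
(ii) A continuous equivariant map $\Omega\to\Omega'$ takes each minimal subflow onto a minimal subflow. So it takes $\AP(\Omega)$ into $\AP(\Omega')$ and $\WG(\Omega)$ into $\WG(\Omega')$. If the map is surjective, so are these two restrictions.
\end{Fact}

\begin{Lemma}\label{factor}
If $\Gamma_1\times\Gamma_2$ acts minimally on $\Omega$, then the $\Gamma_1$-almost periodic points are dense in $\Omega$.
\end{Lemma}
\begin{proof}
Elements of $\Gamma_2$ permute the minimal $\Gamma_1$-subflows. So the union of these subflows is nonempty and $\Gamma_1\times\Gamma_2$-invariant.
\end{proof}

\subsection{Model-theoretic context}

We regard $S_X(M)$ as a $G(M)$-flow, and identify an $M$-definable subset of $X$ with the corresponding clopen set. ``Weakly generic over $M$'' refers to this flow.

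By Shelah's theorem \cite{Shelah}, the expansion $M^{ext}$ of $M$ by all externally definable sets has quantifier elimination and $NIP$. For $p\in S_G(M^{ext})$ and $q$ in $S_X(M)$ or $S_X(M^{ext})$, the type $p*q$ is given by
\[ D\in p*q \iff \{g\in G(M): D\in gq\}\in p. \]
For fixed $q$, the map $p\mapsto p*q$ is continuous and $G(M)$-equivariant, with image $cl(G(M)\cdot q)$. On $S_G(M^{ext})$ this is the usual semigroup operation; see \cite[Section 1.2]{PY}.

\subsection{$NIP$ and definable amenability}

A flow is \emph{null} if the translates of each clopen set form a family of finite VC-dimension. The flow $S_X(M)$ is null, since the formula $x\in yD$ has $NIP$.

Say that a family of sets has \emph{exponent} $d$, a positive integer, if there is a constant $K$ such that any $n\geq1$ members generate a Boolean algebra with at most $Kn^d$ atoms. By VC-duality and the Sauer--Shelah lemma, every family of finite VC-dimension has an exponent. If the translates of $U$ have exponent $d$, then so do the translates of $FU=\bigcup_{f\in F}fU$, for every finite $F$; only the constant changes. We use Matou\v{s}ek's $(p,q)$-theorem in the following form.

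\begin{Fact}[\cite{Matousek}]\label{pq}
Let $\mathcal F$ be a family of nonempty sets with exponent $d$, and let $m\geq d+1$. Suppose that among any $m$ members of $\mathcal F$ some $d+1$ have a common point. Then there is $t$ such that, for every finite $\mathcal F_0\subseteq\mathcal F$, some set of at most $t$ points meets all members of $\mathcal F_0$.
\end{Fact}

The group $G$ is \emph{definably amenable} if it has a left invariant global Keisler measure. A definable $A\subseteq G$ \emph{$G$-divides} if, for some $k$, there is an infinite sequence $(g_i)$ in a saturated model such that any $k$ of the sets $g_iA$ have empty intersection.

\begin{Fact}\label{amen}
(i) (\cite{HP}, \cite{Stonestrom}) $G$ is definably amenable iff it has a global type $p$ all of whose left translates are invariant over one small model.
\newline
(ii) (\cite{Stonestrom}) If some global type of $G$ contains no $G$-dividing set, then $G$ is definably amenable.
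\end{Fact}

Applying (i) to $p^{\otimes n}$ shows that $G^n$ is definably amenable if $G$ is. By (ii) and compactness, a group which is not definably amenable is a finite union of $G$-dividing definable sets.

\section{The space of minimal flows}

This section proves Theorem \ref{A}. Let $\Omega$ be a $\Gamma$-flow. For $U$ clopen and $F\subseteq\Gamma$ finite, put
\[ U^F=\{x\in\Omega: Fx\subseteq U\}. \]
This set is clopen, and it contains every subflow contained in $U$.

\begin{Definition}
A finite set $F\subseteq\Gamma$ \emph{decides} $U$ if no minimal subflow meets both $U^F$ and $(\Omega\setminus U)^F$.
\end{Definition}

\begin{Remark}\label{rem}
Let $V=\Omega\setminus U$. Then $F$ decides $U$ iff none of the sets $U^F\cap gV^F$, for $g\in\Gamma$, is weakly generic. In that case every finite superset of $F$ decides $U$, and no weakly generic point has an orbit closure meeting both $U^F$ and $V^F$.
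\end{Remark}
\begin{proof}
The orbit closure of $x$ meets the open sets $U^F$ and $V^F$ iff the orbit does, iff the orbit meets some $U^F\cap gV^F$. Now use the invariance of $\AP(\Omega)$ and $\WG(\Omega)$. Enlarging $F$ shrinks $U^F$ and $V^F$.
\end{proof}

The point of the next lemma is that one finite set works for all minimal subflows at once.

\begin{Lemma}\label{decide}
If $\Omega$ is null, every clopen set is decided by some finite subset of $\Gamma$.
\end{Lemma}
\begin{proof}
Suppose that no finite set decides $U$, and put $V=\Omega\setminus U$. We prove the following by induction on $k$.

\medskip
\noindent
$(*)_k$ For every finite $F\subseteq\Gamma$ there are $x_1,\dots,x_k\in\Omega$ such that, for each $s\subseteq\{1,\dots,k\}$, some $g\in\Gamma$ satisfies $gx_j\in U^F$ for $j\in s$ and $gx_j\in V^F$ for $j\notin s$.

\medskip
The case $k=0$ is empty. Assume $(*)_{k-1}$ and fix $F$. Some minimal subflow $Y$ meets both $U^F$ and $V^F$. By Fact \ref{basic}(i), there is a finite $E\subseteq\Gamma$ such that $Ey$ meets both sets for every $y\in Y$. Let $x_1,\dots,x_{k-1}$ be given by $(*)_{k-1}$ for the finite set $FE$, and let $x_k$ be any point of $Y$.

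Given $s$, choose $g$ such that, for $j<k$, the point $gx_j$ lies in $U^{FE}$ if $j\in s$ and in $V^{FE}$ otherwise. For every $h\in E$, the element $hg$ then meets the requirements of $(*)_k$ for all $j<k$. Since $gx_k\in Y$, we can choose $h\in E$ so that it also meets the requirement for $j=k$.

Taking $F=\{1\}$, we see that the translates of $U$ shatter arbitrarily large finite sets. So $\Omega$ is not null.
\end{proof}

Give $\Min(\Omega)$ the topology generated by the sets $\langle U\rangle=\{Y:Y\cap U\neq\emptyset\}$, for $U$ clopen.

\begin{Proposition}\label{moduli}
Let $\Omega$ be null.
\newline
(i) For $x\in\WG(\Omega)$, the set $cl(\Gamma x)$ contains exactly one minimal subflow $Y(x)$.
\newline
(ii) The map $x\mapsto Y(x)$ is continuous, and $\Min(\Omega)$ is compact and Hausdorff.
\newline
(iii) If $\Omega$ has countably many clopen sets, then $\AP(\Omega)$ is a dense $G_\delta$ subset of $\WG(\Omega)$.
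\end{Proposition}
\begin{proof}
Let $Y_0,Y_1$ be distinct minimal subflows. They are disjoint and closed, so some clopen $U$ contains $Y_0$ and misses $Y_1$. Let $F$ decide $U$, and put $V=\Omega\setminus U$. Then $Y_0\subseteq U^F$ and $Y_1\subseteq V^F$. By Remark \ref{rem}, the orbit closure of a weakly generic point cannot contain both. This proves (i). Also $\langle U^F\rangle$ and $\langle V^F\rangle$ are disjoint neighbourhoods of $Y_0$ and $Y_1$, so $\Min(\Omega)$ is Hausdorff.

For continuity, let $O$ be clopen and suppose that $Y(x)$ meets $O$. Some finite union $U$ of translates of $O$ contains $Y(x)$. Let $F$ decide $U$. As $Y(x)\subseteq U^F$, there is $g$ with $gx\in U^F$. Let $x'$ be any weakly generic point in the neighbourhood $g^{-1}U^F$ of $x$. By Remark \ref{rem}, $Y(x')$ misses $(\Omega\setminus U)^F$, so it is not contained in $\Omega\setminus U$. Hence $Y(x')$ meets $U$, and being invariant it meets $O$. Thus $x\mapsto Y(x)$ is continuous. It maps the compact set $\WG(\Omega)$ onto $\Min(\Omega)$, which proves (ii).

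A weakly generic point $x$ is almost periodic iff $x\in Y(x)$. Therefore
\[ \AP(\Omega)=\bigcap_{U\text{ clopen}}\{x\in\WG(\Omega): x\notin U\text{ or }Y(x)\in\langle U\rangle\}. \]
Each set on the right is open in $\WG(\Omega)$ by (ii), and $\AP(\Omega)$ is dense by definition. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Parts (i), (ii) and (iv) are Proposition \ref{moduli} for $S_X(M)$.

For (iii), let $\Omega=S_G(M^{ext})$, which is null, and let $q\in\WG(\Omega)$. The map $p\mapsto p*q$ takes each minimal subflow of $\Omega$ onto a minimal subflow of $cl(G(M)\cdot q)$, which must be $Y(q)$. By continuity,
\[ \WG(\Omega)*q=Y(q). \]
So a product of two weakly generic types is almost periodic. Conversely, if $q$ is almost periodic then $q\in Y(q)=\WG(\Omega)*q$.
\end{proof}

\begin{Remark}
Nullness cannot be weakened to tameness in Proposition \ref{moduli}. The subshift generated by the periodic sequences $(0^n1^n)^\infty$, for $n\geq1$, is countable and hence tame. Its point $\cdots000111\cdots$ is weakly generic and has two fixed points in its orbit closure.
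\end{Remark}

\section{Restrictions and extensions of weakly generic types}

We turn to Theorem \ref{B}. The first step is to obtain almost periodic points from the $(p,q)$-theorem.

\begin{Lemma}\label{pierce}
Let $\Omega$ be a $\Gamma$-flow and $U$ a clopen set whose translates have exponent $d$. Let $m\geq d+1$. Suppose that for all $g_1,\dots,g_m\in\Gamma$, some point lies in $g_iU$ for at least $d+1$ indices $i$. Then $U$ is weakly generic.
\end{Lemma}
\begin{proof}
By Fact \ref{pq} and compactness, there is $t$ such that the closed set
\[ P=\{(x_1,\dots,x_t)\in\Omega^t:\text{ every translate of $U$ contains some }x_i\} \]
is nonempty. It is invariant under the diagonal action, so it contains a point $(x_1,\dots,x_t)$ which is almost periodic for that action. Each $x_i$ is almost periodic by Fact \ref{basic}(ii), and one of them lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
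Let $d$ be an exponent for the family of all translates of all instances of $\phi$ in a saturated model. It is then an exponent for the corresponding family of clopen sets over any model.

If $D$ meets a minimal subflow $Y$ of $S_X(M)$, then $Y\subseteq FD$ for some finite $F\subseteq G(M)$. Every $G(M)$-translate of $FD$ contains $Y$, so any $d+1$ of them intersect. Conversely, suppose that any $d+1$ translates of $FD$ intersect. These translates have exponent $d$, so Lemma \ref{pierce}, with $m=d+1$, shows that $FD$ meets a minimal subflow. Then so does $D$.
\end{proof}

\begin{Corollary}\label{absolute}
Let $D=\phi(x,b)\subseteq X$ with $b\in M$, and let $F\subseteq G(M)$ be finite.
\newline
(i) Whether $D$ is weakly generic over $M$ depends only on $tp(b)$, and not on $M$.
\newline
(ii) Whether $F$ decides $D$ in $S_X(M)$ depends only on $tp(b,F)$, and not on $M$.
\end{Corollary}
\begin{proof}
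(i) Let $\omega_{\phi,l}(y)$ be the formula
\[ \exists f_1,\dots,f_l\in G\ \ \forall g_0,\dots,g_d\in G\ \ \exists x\in X\ \bigwedge_{i=0}^d\bigvee_{j=1}^l\phi\big((g_if_j)^{-1}x,y\big). \]
By Theorem \ref{B}(i), $D$ is weakly generic over $M$ iff $M\models\omega_{\phi,l}(b)$ for some $l$.

(ii) Let $\psi(x,b,F,g)$ define $D^F\cap g(X\setminus D)^F$. By Remark \ref{rem} and part (i), $F$ decides $D$ iff $M\models\forall g\in G\,\neg\omega_{\psi,l}(b,F,g)$ for every $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii) and (iii)]
Write $W_M$ and $W_N$ for the sets of weakly generic types. By Corollary \ref{absolute}(i), the closed sets $r(W_N)$ and $W_M$ meet the same clopen subsets of $S_X(M)$. So they are equal, proving (ii).

Let $q\in W_N$ and let $Q=r(cl(G(N)\cdot q))$, a subflow of $S_X(M)$.

\medskip
\noindent
\emph{Claim.} $Q$ contains exactly one minimal subflow.

\noindent
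\emph{Proof of claim.} Suppose it contains two, $Y_0$ and $Y_1$. Choose an $M$-definable $D$ containing $Y_0$ and missing $Y_1$. By Lemma \ref{decide}, some finite $F\subseteq G(M)$ decides $D$ in $S_X(M)$. By Corollary \ref{absolute}(ii), $F$ also decides $D$ in $S_X(N)$. But $Y_0\subseteq D^F$ and $Y_1\subseteq(X\setminus D)^F$, so $cl(G(N)\cdot q)$ meets both of these $M$-definable sets. This contradicts Remark \ref{rem}.

\medskip
Taking $q$ almost periodic shows that $\rho$ is well defined. For any $q\in W_N$, both $Y(r(q))$ and $\rho(Y(q))$ lie in $Q$, so
\[ \rho(Y(q))=Y(r(q)). \]
The map $q\mapsto Y(q)$ is a continuous surjection between compact Hausdorff spaces, hence a quotient map. So $\rho$ is continuous, and it is surjective by (ii).
\end{proof}

\section{The example}

We now prove Theorem \ref{C}. Fix a positive infinitesimal $\epsilon\in N$. For $g=(g_{ij})\in G=SL_2$, put
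\[ \xi(g)=g_{11}/g_{21},\qquad \eta(g)=g_{22}/g_{21}, \]
with values in the projective line. Inequalities below are understood to exclude the value $\infty$. Note that $\xi(hg)=h\cdot\xi(g)$ for the action by M\"obius transformations.

\begin{Lemma}
The set $J=\{g:\epsilon<\eta(g)<3\epsilon\}$ contains a minimal subflow $Z$ of $S_G(N)$.
\end{Lemma}
\begin{proof}
It suffices to find, for each finite $F\subseteq G(N)$, an element $g$ with $Fg\subseteq J$; then $\bigcap_{h\in G(N)}h^{-1}J$ is a subflow. Choose $u\in N$ such that $h_{21}u+h_{22}\neq0$ for all $h\in F$, and let
\[ g=\begin{pmatrix} tu & 2\epsilon tu-t^{-1}\\ t & 2\epsilon t\end{pmatrix}. \]
Then $\det g=1$, and for $h\in F$,
\[ \eta(hg)=2\epsilon-\frac{h_{21}}{t^2(h_{21}u+h_{22})}. \]
So any sufficiently large $t\in N$ works.
\end{proof}

The group $G(N)$ acts transitively on the open arcs of the projective line with two distinct endpoints, and two such arcs cover the line. Hence two translates of $I=\{g:0<\xi(g)<\epsilon\}$ cover $G$, and $I$ meets $Z$. Let $q\in Z\cap I$. This type is almost periodic.

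\begin{Lemma}
The type $p=q|\R$ is not almost periodic.
\end{Lemma}
\begin{proof}
Let $a$ realize $q$, and let $\theta(g)$ be the formula $0<\xi(g)<\eta(g)$. It has no parameters, and it belongs to $p$ because $\xi(a)<\epsilon<\eta(a)$.

Suppose that $h\in G(\R)$ and $\theta\in hp$. Since $hq\in Z\subseteq J$, we have $0<h\cdot\xi(a)<3\epsilon$. As $\xi(a)$ is infinitesimal, taking standard parts gives $h\cdot0=0$. So $\{h\in G(\R):\theta\in hp\}$ lies in a subgroup of infinite index. If $p$ were almost periodic, finitely many left translates of this set would cover $G(\R)$, by Fact \ref{basic}(i).
\end{proof}

This proves Theorem \ref{C}. By Theorem \ref{B}(ii), the type $p$ is weakly generic.

\section{Restrictions of almost periodic types}

It remains to prove Theorem \ref{D}. For $X=G$ the next proposition is Simon's theorem \cite{Simon}, obtained there from generic compact domination. Section 3 gives a short proof for all definable actions.

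\begin{Proposition}\label{forward}
Suppose that $G$ is definably amenable, $M\prec N$, and $Z$ is a minimal subflow of $S_X(N)$. Then $r(Z)=\rho(Z)$.
\end{Proposition}
\begin{proof}
Definable amenability passes to the Shelah expansion \cite{CPS}, so $S_G(N^{ext})$ has a $G(N)$-invariant probability measure. Push it forward along $p\mapsto p*q$, for some $q\in Z$, to obtain an invariant probability measure $\mu$ on $Z$.

Let $D$ be $M$-definable and meet $Z$, and let its translates have exponent $d$. Finitely many translates of $D$ cover $Z$, so $\mu(D)>0$. Choose $m$ with $m\mu(D)>d$. For $g_1,\dots,g_m\in G(M)$, the sum of the characteristic functions of the $g_iD$ has integral greater than $d$. So some point of $Z$, and hence of $r(Z)$, lies in at least $d+1$ of them. By Lemma \ref{pierce}, applied to the $G(M)$-flow $r(Z)$, the set $D$ meets a minimal subflow of $r(Z)$. That subflow is $\rho(Z)$. Thus $\rho(Z)$ is dense in $r(Z)$, and it is closed.
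\end{proof}

For the converse we use two further definable actions on $G$: the \emph{right} action $x\mapsto xh^{-1}$ of $G$, and the \emph{two-sided} action $x\mapsto gxh^{-1}$ of $G\times G$. Sections 2 and 3 apply to both.

\begin{Lemma}\label{BC}
Suppose that $G$ is not definably amenable. There are a finite tuple $e$ and $e$-definable sets $B,C\subseteq G$ such that $C$ $G$-divides and, for every model $N$ containing $e$:
\newline
(a) $B$ meets a minimal subflow of $S_G(N)$ for the two-sided action;
\newline
(b) every minimal subflow of $S_G(N)$ for the right action which meets $B$ is contained in $C$.
\end{Lemma}
\begin{proof}
By Fact \ref{amen}(ii), $G$ is a finite union of $G$-dividing sets, defined over some model $M_0$. Take a two-sided minimal subflow of $S_G(M_0)$, and inside it a minimal subflow $R$ for the right action. One of the $G$-dividing sets, say $A_0$, meets $R$. So some finite union $A$ of right $G(M_0)$-translates of $A_0$ contains $R$.

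By Lemma \ref{decide}, some finite nonempty $F\subseteq G(M_0)$ decides $A$ for the right action. With superscripts referring to that action, put
\[ B=A^F,\qquad C=G\setminus(G\setminus A)^F. \]
Let $e$ list $F$ and the parameters of $A$. Over $M_0$, condition (a) holds because $R\subseteq B$, and (b) says exactly that $F$ decides $A$. By Corollary \ref{absolute}, both hold over every model containing $e$.

Finally, $C$ is a union of finitely many, say $l$, right translates of $A_0$. If any $k$ of the sets $g_iA_0$ have empty intersection, then by the pigeonhole principle so do any $kl$ of the sets $g_iC$. Hence $C$ $G$-divides.
\end{proof}

In the example, the minimal flow kept $\eta$ infinitesimal, and $\theta$ passed that constraint on to $\xi$. We imitate this as follows. A long tuple can be split into two parts such that every translate of $C$ containing the first part meets the second. We let $G$ act on the first part from the right, which keeps that part inside a chosen left translate of $C$, and on the second part from the left.

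\begin{Proposition}\label{converse}
Let $e,B,C$ be as in Lemma \ref{BC}, and let $n$ exceed the VC-dimension of the family of left translates of $C$. For every model $M$ containing $e$, there are $N\succ M$ and an almost periodic type in $S_{G^n}(N)$ whose restriction to $M$ is not almost periodic.
\end{Proposition}
\begin{proof}
As $C$ $G$-divides, compactness gives $k$, a model $N\succ M$, and elements $c_\alpha\in G(N)$ for $\alpha<|M|^+$, such that any $k$ of the sets $c_\alpha C$ have empty intersection.

For $s\subseteq\{1,\dots,n\}$, let $\theta_s\subseteq G^n$ be the set defined over $e$ by
\[ \neg\exists g\in G\ \Big(\bigwedge_{j\in s}z_j\in gC\ \wedge\ \bigwedge_{j\notin s}z_j\notin gC\Big). \]
By the choice of $n$, these sets cover $G^n$. Each is invariant under the simultaneous left translations $(z_1,\dots,z_n)\mapsto(cz_1,\dots,cz_n)$.

\medskip
\noindent
\emph{Step 1: choosing $s$.} The group $\Gamma=(G(N)\times G(N))^n$ acts on $S_{G^n}(N)$ and on $S_G(N)^n$, by the two-sided action in each coordinate. The natural map from the first space to the second is continuous, equivariant and surjective. Let $Z_1\subseteq S_G(N)$ be a two-sided minimal subflow meeting $B$. Then $Z_1^n$ is a minimal $\Gamma$-subflow of $S_G(N)^n$. So by Fact \ref{basic}(ii), some minimal $\Gamma$-subflow $\mathcal Z$ of $S_{G^n}(N)$ meets $B^n$. Fix $s$ such that $\mathcal Z$ meets $B^n\cap\theta_s$.

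\medskip
\noindent
\emph{Step 2: twisting the action.} Define an action $\bullet$ of $G^n$ on itself by
\[ (h\bullet z)_j=\begin{cases} z_jh_j^{-1}& j\in s,\\ h_jz_j & j\notin s.\end{cases} \]
Inverting the coordinates in $s$ is an $\emptyset$-definable bijection which turns $\bullet$ into left translation. So it suffices to prove the proposition for $\bullet$.

This is the action of a direct factor of $\Gamma$. By Lemma \ref{factor}, there are a $\bullet$-minimal subflow $Z\subseteq\mathcal Z$ and a type $tp(a/N)\in Z$ with $a\in B^n\cap\theta_s$. For $j\in s$, the projection of $Z$ to the $j$th coordinate is a minimal subflow for the right action, and it meets $B$. So Lemma \ref{BC}(b) gives
\begin{equation}\label{in}
a_jh\in C\qquad\text{for all } j\in s\text{ and }h\in G(N).
\end{equation}

\medskip
\noindent
\emph{Step 3: moving the flow.} There are at most $|M|$ elements $ha_j$ with $h\in G(M)$, and each lies in fewer than $k$ of the sets $c_\alpha C$. So for some $c=c_\alpha$,
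\begin{equation}\label{out}
ha_j\notin cC\qquad\text{for all } j\notin s\text{ and }h\in G(M).
\end{equation}
Let $\lambda:G^n\to G^n$ multiply the coordinates in $s$ on the left by $c$ and fix the other coordinates. It is an $N$-definable bijection commuting with $\bullet$, so $Z'=\lambda(Z)$ is again a $\bullet$-minimal subflow. Consider
\[ q_0=tp(\lambda(a)/N),\qquad q_1=tp(ca_1,\dots,ca_n/N). \]
We have $q_0\in Z'$. Also $q_1=h\bullet q_0$, where $h_j=1$ for $j\in s$ and $h_j=c$ for $j\notin s$. So $q_1\in Z'$, and $q_1$ is almost periodic.

\medskip
\noindent
\emph{Step 4: restricting to $M$.} Let $h\in G(M)^n$ and $z=h\bullet\lambda(a)$. By (\ref{in}) and (\ref{out}), $z_j\in cC$ exactly when $j\in s$. Hence $z\notin\theta_s$. So the orbit closure of $r(q_0)$ under $G(M)^n$ is a subflow of $r(Z')$ disjoint from $\theta_s$. By Theorem \ref{B}(iii), $\rho(Z')$ is the only minimal subflow of $r(Z')$. It therefore lies in this orbit closure, and is disjoint from $\theta_s$.

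On the other hand $\theta_s\in q_1$, since $a\in\theta_s$ and $\theta_s$ is invariant under simultaneous left translation. Thus $r(q_1)$ lies in $r(Z')$ but not in its only minimal subflow. So $r(q_1)$ is not almost periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
If $G$ is definably amenable then so is each $G^n$, and Proposition \ref{forward} gives (ii). Clearly (ii) implies (iii). Proposition \ref{converse} shows that (iii) implies (i).

Suppose that (i) fails. Take $e$ and $n$ as in Proposition \ref{converse}, and let $M$ contain $e$. The restricted type $p\in S_{G^n}(M)$ found there is not almost periodic, but it is weakly generic by Theorem \ref{B}(ii). Now apply Fact \ref{basic}(ii) to the surjection $S_{G^n}(M^{ext})\to S_{G^n}(M)$. It shows that $p$ has a weakly generic preimage, and that no preimage of $p$ is almost periodic.
\end{proof}

The power $n$ in this proof depends on a VC-dimension, whereas $n=1$ suffices for $SL_2$. We have not settled the following.

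\begin{Question}
Can one always take $n=1$ in Theorem \ref{D}?
\end{Question}

\end{document}
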